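\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{problem}[thm]{Problem}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}

\title{Short proofs for minimal winnable graphs in Maker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $G$ is minimal winnable for $H$ if Maker can claim a copy of $H$ in the Maker-Breaker game on the edges of $G$, but cannot do so on any proper subgraph. Allin, Barkey and Clemens proved that there are infinitely many such graphs exactly when some component of $H$ has three or more edges. Their proof relies on the random Ramsey theorem of R\"odl and Ruci\'nski.

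We give a short and self-contained proof that uses no Ramsey theory. Graphs with a cycle are handled by one first moment calculation, trees by one forcing strategy, and the finite case by Dickson's lemma. We also shorten the proof of their bounds on the minimum degree of minimal winnable graphs.
\end{abstract}

\maketitle

\section{Introduction}

A $(1:b)$ \emph{Maker-Breaker game} is specified by a finite \emph{board} $X$, a family $\cF$ of \emph{winning sets} contained in $X$, and a \emph{bias} $b\in\mathbb{N}$. The two players take turns, Maker claiming one free element per turn and Breaker at most $b$. Maker wins if she ends up owning a whole winning set. In the \emph{$H$-game} on a graph $G$, the board is $E(G)$ and the winning sets are the edge sets of the copies of $H$. We refer to~\cite{HKSS} for an introduction to these games. This paper concerns the minimal graphs on which Maker wins the $H$-game.

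\subsection{Background on minimal Ramsey graphs}

A graph is \emph{Ramsey} for $H$ if each $2$-colouring of its edges has a monochromatic copy of $H$. The systematic study of minimal graphs with this property goes back to Burr, Erd\H{o}s and Lov\'asz~\cite{BEL}. Two recurring questions are whether a given $H$ has infinitely many of them, and how small their minimum degree can be; see~\cite[Section~1.1]{ABC} for an overview. If $H$ contains a cycle, then there are infinitely many. This is a consequence of the deep theorem of R\"odl and Ruci\'nski~\cite{RR} on Ramsey properties of random graphs.

\subsection{Minimal winnable graphs}

Allin, Barkey and Clemens~\cite{ABC} asked both questions for the $H$-game. In their terminology, $G$ is \emph{MB-winnable} for $H$ with bias $b$ if Maker wins the $(1:b)$ $H$-game on $G$ when she starts, and \emph{BM-winnable} if she wins when Breaker starts. The sets of graphs that are minimal with these properties under taking subgraphs are denoted by $\cM^b_{MB}(H)$ and $\cM^b_{BM}(H)$. When no bias is mentioned, it is $1$. Our main purpose is to give a simpler proof of their characterization.

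\begin{thm}[Theorem 1.5 in~\cite{ABC}]\label{thm:main}
The following are equivalent for every graph $H$.
\begin{itemize}
\item[(I)] The set $\cM_{MB}(H)$ is infinite.
\item[(II)] The set $\cM_{BM}(H)$ is infinite.
\item[(III)] Some component of $H$ has three or more edges.
\end{itemize}
\end{thm}

The only earlier proof we know of is the one in~\cite{ABC}. For the triangle, explicit minimal winnable graphs of every order $n\geq 5$ were found by Brinkmann and Srivastav~\cite{BS}. Duch\^ene et al.~\cite{Duchene} characterized the winner of the $P_4$-game on all graphs and of the star game on trees.

We keep the division into cases from~\cite{ABC}, and simplify each of them.
\begin{itemize}
\item \emph{Graphs with a cycle.} The original proof takes a locally sparse Ramsey graph from~\cite{RR} and applies strategy stealing. We observe that Maker does not need a Ramsey graph. It is enough to have many more copies of $H$ than edges, no two of the copies sharing two edges. A locally sparse graph of this kind comes from computing one expectation.
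\item \emph{Trees.} We use the induction of~\cite{ABC}, which removes all leaves. Its three base cases are treated there by three separate pairs of strategies. We show that they are all the same game, played on a row of edges.
\item \emph{Components with at most two edges.} In place of the bounds on the degrees, on the sizes of the components and on their number, we use only that minimal graphs are pairwise incomparable.
\item \emph{Disconnected graphs and the order of play.} A single extremal choice settles both.
\end{itemize}
Every ingredient of this proof is proved below.

The other general result of~\cite{ABC} concerns the smallest minimum degrees $s^b_{MB}(H)$ and $s^b_{BM}(H)$ that occur in $\cM^b_{MB}(H)$ and $\cM^b_{BM}(H)$.

\begin{thm}[Theorem 1.7 in~\cite{ABC}]\label{thm:degrees}
Let $b\in\mathbb{N}$, and let $H$ be a connected graph with minimum degree $\delta\geq 1$ and maximum degree $\Delta$. Then
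\[
(b+1)(\delta-1)+1\leq s^b_{BM}(H)\leq s^b_{MB}(H)\leq b\Delta(\ln\Delta+2),
\]
and moreover $s^1_{MB}(H)\leq 2\Delta-1$.
\end{thm}

Here we keep the original construction, but replace the hypergraph embedding lemma used in its analysis by the pigeonhole principle.

\medskip

\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes notation and recalls a winning criterion for Maker. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:degrees}, which is independent of Section~\ref{sec:main}, contains the proof of Theorem~\ref{thm:degrees}. Section~\ref{sec:concluding} discusses biased games.

\section{Preliminaries and Notation}\label{sec:prelim}

Graphs are finite and simple, and sets of graphs are taken up to isomorphism. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $P_n$ for the path with $n$ vertices. The disjoint union of $G$ and $G'$ is $G+G'$, and $kG$ is the disjoint union of $k$ copies of $G$.

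An extra move never harms a player. Hence BM-winnable graphs are MB-winnable, and both properties pass to supergraphs. In an unbiased game, a player can play \emph{separately} on disjoint parts of the board by answering each move in the part where it was made. Whoever starts can in addition be the first player in one of the parts. Breaker can play separately for any bias, as Maker claims only one element at a time. A special case is \emph{pairing}, which secures at least one element from each of a family of disjoint pairs.

\begin{obs}\label{obs:sums}
\leavevmode
\begin{itemize}
\item[(a)] If $H$ is connected and no component of $G$ is MB-winnable for $H$, then neither is $G$. This holds for every bias.
\item[(b)] If $H$ has $c$ components and each of $G_1,\ldots,G_{2c}$ is MB-winnable for every component of $H$, then $G_1+\ldots+G_{2c}$ is BM-winnable for $H$.
\end{itemize}
\end{obs}

\begin{proof}
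For (a), Breaker plays separately on the components. For (b), Maker plays separately on the graphs $G_{2i-1}+G_{2i}$. Breaker's first move there leaves one of the two summands untouched, and in this summand she builds the $i$-th component of $H$.
\end{proof}

The next lemma is Beck's weak win criterion~\cite{Beck}, with a weaker constant. We include the usual proof.

\begin{lemma}[Beck~\cite{Beck}]\label{lem:beck}
Let $\cF$ be a family of $k$-element subsets of $X$, possibly with repetitions, such that any two elements lie together in at most $d$ members of $\cF$. If $|\cF|>b(b+1)^k d|X|$, then Maker, moving first, wins the $(1:b)$ game on $(X,\cF)$.
\end{lemma}

\begin{proof}
Give a winning set weight $0$ if Breaker owns one of its elements. Otherwise give it weight $(b+1)^{-f}$, where $f$ is the number of its free elements. The \emph{load} of an element is the total weight of the sets containing it. Maker always claims a free element of largest load, say $w$. This raises the total weight by $bw$, and it raises the load of any other element by at most $d$. Breaker's reply then lowers the total weight by at most $b(w+d)$. So the total drops by at most $bd$ per round. Since it exceeds $bd|X|$ at the start, it is positive at the end, and then Maker owns a winning set.
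\end{proof}

\section{The number of minimal winnable graphs}\label{sec:main}

All games in this section are unbiased. Call a graph an \emph{$N$-witness} for $H$ if it is MB-winnable for $H$, but none of its subgraphs with at most $N$ edges is. We first treat the finite case, then find witnesses for connected graphs, and finally combine these witnesses.

\subsection{Components with at most two edges}

Dickson's lemma~\cite{Dickson} says that every infinite sequence in $\mathbb{N}_0^d$ has two terms of which the earlier is coordinatewise at most the later. To see this, pass to a non-decreasing subsequence in one coordinate after another. The first paragraph of the next proof is an observation from~\cite{ABC}. The second is an easy special case of Ding's theorem~\cite{Ding} that graphs without a long path are well-quasi-ordered by the subgraph relation.

\begin{lemma}\label{lem:finite}
If no component of $H$ has more than two edges, then $\cM_{MB}(H)$ and $\cM_{BM}(H)$ are finite.
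\end{lemma}

\begin{proof}
Let $H$ have $c$ components; each is a subgraph of $P_3$. Call a connected graph with three edges a \emph{triple}. A triple has an edge that meets both others, so it is MB-winnable for $P_3$. By Observation~\ref{obs:sums}(b), any $2c$ vertex-disjoint triples form a BM-winnable graph for $H$. So a graph $G$ in $\cM_{MB}(H)$ or $\cM_{BM}(H)$ contains at most $2c$ vertex-disjoint triples.

Let $S$ be the vertex set of a maximal family of vertex-disjoint triples in $G$. Then $|S|\leq 8c$, and each component of $G-S$ has at most three vertices. Suppose that one of the two sets is infinite. Then, after renaming vertices, infinitely many of its members have the same $S$ and the same $G[S]$. Up to isomorphisms fixing $S$ pointwise, a component of $G-S$ together with its edges to $S$ is of one of finitely many types. Record for each $G$ the number of components of each type. By Dickson's lemma, one of these graphs is a subgraph of another, contrary to minimality.
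\end{proof}

\subsection{Trees}

In the \emph{row game} there are elements $a_0,a_1,\ldots,a_{2n}$, where $n\geq 2$. Maker owns $a_0$ and $a_{2n}$ from the outset, and she moves first. The forcing strategy in part (a) below is well known; it is the strategy for a ``nunchaku'' in the work of Galliot, Gravier and Sivignon~\cite{GGS}.

\begin{lemma}\label{lem:row}
The following hold in the row game.
\begin{itemize}
\item[(a)] Maker can ensure that she owns $a_{2i-2},a_{2i-1},a_{2i}$ for some $1\leq i\leq n$.
\item[(b)] If some $a_j$ with $0<j<2n$ is removed, then Breaker can prevent her from owning three elements with consecutive indices.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Maker claims $a_2,a_4,\ldots,a_{2n-2}$ in this order. Breaker has to answer $a_{2i}$ by $a_{2i-1}$, or he loses at once. After $a_{2n-2}$, he cannot take both $a_{2n-3}$ and $a_{2n-1}$.

(b) Breaker uses the pairs $\{a_1,a_2\},\{a_3,a_4\},\ldots$ to the left of $a_j$, and the pairs $\{a_{2n-1},a_{2n-2}\}$, $\{a_{2n-3},a_{2n-4}\},\ldots$ to its right. Any three consecutive elements on one side of $a_j$ include such a pair.
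\end{proof}

The inductive step in the next proof is taken from~\cite{ABC}, and so are the boards in the first two lines of the table. The board in the third line is a simplified form of theirs.

\begin{lemma}\label{lem:trees}
Every tree $T$ with at least three edges has an $N$-witness for every $N$.
\end{lemma}

\begin{proof}
We use induction on $v(T)$. Let $T'$ be the tree obtained by deleting all leaves of $T$.

Suppose first that $e(T')\geq 3$. Take an $N$-witness $G'$ for $T'$, and form $G$ by attaching $2v(T)$ pendant edges to each vertex. Maker claims a copy of $T'$ in $G'$ and, by pairing, $v(T)$ pendant edges at each vertex. This gives her a copy of $T$. On the other hand, in any copy of $T$ in $G$ the subtree $T'$ lies in $G'$. So Breaker wins on any $W\subseteq G$ with $e(W)\leq N$ by blocking $T'$ in $W\cap G'$. Thus $G$ is an $N$-witness for $T$.

Now let $T'$ be a path with one, two or three vertices. Put $M=v(T)$, and let $\ell>N+1$ be a multiple of $4$. Form a tree $C$ from a path $x_0x_1\ldots x_{\ell+1}$ by attaching pendant edges to $x_1,\ldots,x_\ell$, so that their degrees repeat the pattern in the table. The last column specifies a row of edges of $C$. In the first line, $f_i$ is one of the edges attached to $x_i$.
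\[
\begin{array}{l|l|l}
\text{degrees in $T$ along $T'$} & \text{degrees of } x_1,x_2,\ldots & \text{row } a_0,a_1,\ldots,a_{2n}\\ \hline
r\quad (r\geq 3) & r,r,r,r,\ldots & x_0x_1,\,f_1,\,x_1x_2,\,f_2,\,\ldots,\,f_\ell,\,x_\ell x_{\ell+1}\\
r,s & r,s,r,s,\ldots & x_0x_1,\,x_1x_2,\,\ldots,\,x_\ell x_{\ell+1}\\
r,s,t\quad (r\geq t) & t,M,M,t,\ldots & x_0x_1,\,x_1x_2,\,\ldots,\,x_\ell x_{\ell+1}
\end{array}
\]
We claim that $C$ has two properties.
\begin{itemize}
\item[(P1)] For each $1\leq i\leq n$, the edges $a_{2i-2},a_{2i-1},a_{2i}$ together with the edges outside the row contain a copy of $T$.
\item[(P2)] Each copy of $T$ in $C$ contains three consecutive edges of the row.
\end{itemize}
In the first line, the copies of $T$ are exactly the full stars at the vertices $x_i$, $1\leq i\leq\ell$. Such a star meets the row in $a_{2i-2},a_{2i-1},a_{2i}$. In the second line, the copies of $T$ are exactly the sets of all edges at $x_i$ or $x_{i+1}$, $1\leq i<\ell$. Such a set meets the row in $a_{i-1},a_i,a_{i+1}$. In both cases (P1) and (P2) follow.

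Consider the third line. In the graph described in (P1), the path $x_{2i-1}x_{2i}x_{2i+1}$ (for odd $i$) or $x_{2i}x_{2i-1}x_{2i-2}$ (for even $i$) has degrees $t,M,M-1$, so it extends to a copy of $T$. Conversely, any copy of $T$ places $T'$ on a path $x_{i-1}x_ix_{i+1}$, and one end of this path has degree $t$ in $C$. Since $r\geq t$, the copy uses all edges at that end. This gives (P2).

Every edge of $C$ other than $a_1,\ldots,a_{2n-1}$ is a pendant edge at one of $x_1,\ldots,x_\ell$. Form $G$ by giving each such edge a \emph{twin}, that is, a new pendant edge at the same vertex. Maker pairs these edges with their twins, and so in effect she owns all of them, including $a_0$ and $a_{2n}$. On $a_1,\ldots,a_{2n-1}$ she follows Lemma~\ref{lem:row}(a). By (P1) she wins on $G$.

On $G-a_j$ with $0<j<2n$, Breaker uses the same pairs and follows Lemma~\ref{lem:row}(b). Identifying each edge with its twin then embeds Maker's graph into $C$, and the image has no three consecutive edges of the row. By (P2) Breaker wins. So every MB-winnable subgraph of $G$ contains $a_1,\ldots,a_{2n-1}$, and these are at least $\ell-1>N$ edges.
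\end{proof}

\subsection{Graphs with a cycle}

In this subsection $H$ is a connected graph containing a cycle. Let $k=e(H)$, and let
\[
m=\max\left\{\frac{e(J)-1}{v(J)-2}:~J\subseteq H,~v(J)\geq 3\right\}>1
\]
be its maximum $2$-density. For any graph $J$ put
\[
\varphi(J)=e(J)-1-m\,(v(J)-2),
\]
so that $\varphi(J\cup J')+\varphi(J\cap J')=\varphi(J)+\varphi(J')$. Call $J$ \emph{dense} if it has an edge and $\varphi(J)>0$. Then $H$ has no dense subgraph, and only finitely many dense graphs have a given number of edges.

We show that Maker needs a dense subgraph in order to win, but that she can do without any finite set of dense graphs. The first statement is proved in~\cite{ABC} by showing that a certain hypergraph of copies is acyclic. We argue directly from minimality.

\begin{lemma}\label{lem:dense}
Every graph that is MB-winnable for $H$ has a dense subgraph.
\end{lemma}

\begin{proof}
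Among the subgraphs $F\subseteq H$ with $\varphi(F)=0$ and $e(F)\geq 2$, fix one with fewest edges. It exists by the definition of $m$, and $e(F)\geq 3$ because $m>1$. A counterexample to the lemma is MB-winnable for $F$, so it contains some $W\in\cM_{MB}(F)$ without a dense subgraph.

Among the subgraphs $U\subseteq W$ with $\varphi(U)=0$ and $1\leq e(U)<e(W)$, fix one with most edges; a single edge is a candidate. Let $R=E(W)\setminus E(U)$. By the minimality of $W$, Breaker wins the $F$-game on each of the boards $E(U)$ and $R$. As he cannot win on $W$ by playing on them separately, some copy of $F$ has edges in both.

Let $F'$ be any such copy. Then $\varphi(U\cup F')+\varphi(U\cap F')=0$. Neither term is positive, so both vanish. The choice of $U$ now gives $R\subseteq E(F')$, and the choice of $F$ gives $e(U\cap F')=1$. Hence $|R|=e(F)-1\geq 2$. It follows that every copy of $F$ in $W$ either has all its edges in $U$ or contains all of $R$. So Breaker wins on $W$ by following his strategy on $E(U)$ and pairing two edges of $R$, a contradiction.
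\end{proof}

The second statement is an application of the deletion method of Erd\H{o}s~\cite{Erdos}. It also follows from~\cite{RR}, or from a resilience theorem of Nenadov, Steger and Stojakovi\'c~\cite{NSS} that is proved with hypergraph containers. Those results work within a constant factor of $p=n^{-1/m}$. We can afford an extra factor of $\ln n$, and then the first moment is enough.

\begin{lemma}\label{lem:avoid}
For every finite set $\cB$ of dense graphs, some MB-winnable graph for $H$ contains no member of $\cB$.
\end{lemma}

\begin{proof}
Let $n$ be large, $p=n^{-1/m}\ln n$ and $\sigma=n^2p$. For a graph $J$ write
\[
\mu(J)=n^{v(J)}p^{e(J)}=\sigma\, n^{-\varphi(J)/m}(\ln n)^{e(J)-1}.
\]
Thus
\begin{equation}\label{eq:mu}
\begin{aligned}
\mu(J)&\geq\sigma(\ln n)^{e(J)-1} &&\text{for $J\subseteq H$ with $e(J)\geq1$,}\\
\mu(B)&=o(\sigma) &&\text{for $B\in\cB$.}
\end{aligned}
\end{equation}
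In the binomial random graph $\Gamma=G(n,p)$, \emph{mark} each copy of $H$ independently with probability $q=2^k|\mathrm{Aut}(H)|\,\sigma/\mu(H)$. Note that $q=o(1)$ by~\eqref{eq:mu}. The expected number of marked copies is $(1-o(1))2^k\sigma$.

\emph{Discard} every marked copy that shares at least two edges with another marked copy, or shares an edge with a copy in $\Gamma$ of some $B\in\cB$. For fixed graphs $B$ and $J$, consider the pairs in $\Gamma$ that consist of a copy of $H$ and a copy of $B$ meeting in a copy of $J$. The union of such a pair has $v(H)+v(B)-v(J)$ vertices and $e(H)+e(B)-e(J)$ edges, so the expected number of these pairs is $O(\mu(H)\mu(B)/\mu(J))$. We apply this with $B=H$, where two marks are needed, and with $B\in\cB$, where one is needed. Since $q\mu(H)=O(\sigma)$, the expected number of discarded copies is
\[
O\Bigg(\sum_{\substack{J\subseteq H\\ e(J)\geq 2}}\frac{\sigma^2}{\mu(J)}
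+\sum_{B\in\cB}\ \sum_{\substack{J\subseteq H\\ e(J)\geq 1}}\frac{\sigma\,\mu(B)}{\mu(J)}\Bigg),
\]
which is $o(\sigma)$ by~\eqref{eq:mu}.

Let $\cF$ be the family of marked copies that remain. As $\mathbb{E}\,e(\Gamma)\leq\sigma/2$, the expectation of $|\cF|-2^ke(\Gamma)$ is positive. Fix an outcome with $|\cF|>2^ke(\Gamma)$, and let $G$ be the union of the copies in $\cF$. No two of these copies share two edges, so Maker wins on $G$ by Lemma~\ref{lem:beck} with $b=d=1$. No edge of $G$ lies in a copy of a member of $\cB$, so $G$ contains no such copy.
\end{proof}

\begin{lemma}\label{lem:cycles}
The graph $H$ has an $N$-witness for every $N$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:avoid} to the set of all dense graphs with at most $N$ edges. By Lemma~\ref{lem:dense}, the resulting graph is an $N$-witness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If (III) fails, then (I) and (II) fail by Lemma~\ref{lem:finite}. So assume (III), let $c$ be the number of components of $H$, and fix $N$.

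Consider the graphs that contain $P_4$ and fail to be MB-winnable for at least one component of $H$. The path $P_4$ itself is such a graph, since Maker gets at most two of its edges. Among these graphs choose $G_0$ to be MB-winnable for as many components of $H$ as possible, and let $H_0$ be a component for which it fails. As $P_4$ is MB-winnable for $P_3$, we have $e(H_0)\geq 3$. By Lemma~\ref{lem:trees} or Lemma~\ref{lem:cycles}, there is an $N$-witness $G_1$ for $H_0$.

The graph $G_0+G_1$ is MB-winnable for more components of $H$ than $G_0$ is, and hence for all of them. By Observation~\ref{obs:sums}(b), the graph $G=2c\,(G_0+G_1)$ is BM-winnable for $H$. Therefore $G$ contains a member of $\cM_{BM}(H)$ and a member of $\cM_{MB}(H)$.

Let $W\subseteq G$ have at most $N$ edges. Each component of $W$ lies in a copy of $G_0$ or of $G_1$, and so is not MB-winnable for $H_0$. By Observation~\ref{obs:sums}(a), Breaker can block $H_0$, and with it $H$, on $W$. So both minimal graphs found above have more than $N$ edges. Since $N$ was arbitrary, (I) and (II) hold.\hfill$\Box$

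\section{Minimum degrees}\label{sec:degrees}

We need two classical facts. The first is the Box Game criterion of Chv\'atal and Erd\H{o}s~\cite{CE}. It says that in a $(1:b)$ game on $d$ disjoint sets of size $s>b\sum_{i=1}^d 1/i$, Maker can claim an element of each set, even as the second player. The second is the product form of the pigeonhole principle, see~\cite{GRS}. An \emph{$s$-box} in $V_1\times\ldots\times V_r$ is a set $A_1\times\ldots\times A_r$ with $A_i\subseteq V_i$ and $|A_i|=s$.

\begin{lemma}\label{lem:box}
Given $r,s,q\in\mathbb{N}$, if $V_1,\ldots,V_r$ are large enough, then every $q$-colouring of $V_1\times\ldots\times V_r$ has a monochromatic $s$-box.
\end{lemma}

\begin{proof}
The case $r=1$ is clear. For $r>1$, fix $qs$ elements of $V_r$, and colour each point of $V_1\times\ldots\times V_{r-1}$ by the list of the colours of its $qs$ extensions. By induction, some $s$-box has a constant list, and $s$ entries of this list agree.
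\end{proof}

The arguments for the first two inequalities below, as well as the construction and the strategy for the upper bounds, follow~\cite{ABC}. The simplification is in the last paragraph.

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
All games have bias $b$. Suppose that a vertex $v$ of some $G\in\cM^b_{BM}(H)$ has degree at most $(b+1)(\delta-1)$. Breaker follows his winning strategy on $G-v$, and he answers each edge at $v$ with $b$ further edges at $v$, or with all that remain. Maker then gets fewer than $\delta$ edges at $v$ and loses. This contradiction proves the first inequality.

Next let $v$ be any vertex of a graph $G\in\cM^b_{MB}(H)$. The graph $(b+1)G$ is BM-winnable, because Breaker's first move misses one of the copies. The graph $(b+1)(G-v)$ is not, by Observation~\ref{obs:sums}(a). So a minimal BM-winnable subgraph of $(b+1)G$ contains a copy of $v$, which proves the second inequality.

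For the upper bounds, let $s=2$ if $b=1$, and $s=\lfloor b(\ln\Delta+1)\rfloor+1$ otherwise. By pairing or by the Box Game criterion, Maker can claim an edge from each of up to $\Delta-1$ disjoint sets of $s$ free edges, even as the second player. Put $D=(\Delta-1)s+1$. Then $D\leq b\Delta(\ln\Delta+2)$, and $D=2\Delta-1$ if $b=1$. It suffices to prove $s^b_{MB}(H)\leq D$.

\medskip

\textbf{Construction.} Let $I$ be a colour class of a proper colouring of $H$ with $\chi(H)$ colours, and write $V(H)\setminus I=\{1,\ldots,r\}$. Let $J$ be a blow-up of $H-I$ whose classes $V_1,\ldots,V_r$ are large enough for Lemma~\ref{lem:box} with $q=2^{|I|}$. Let $G_0$ be the blow-up of $J$ with classes of size $L$. It has $e(J)L^2$ edges and $L^{v(J)}$ copies of $J$ that use one vertex of each class, and any two edges lie in at most $L^{v(J)-3}$ of these copies. So for large $L$, Lemma~\ref{lem:beck} shows that $G_0$ is MB-winnable for $J$.

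Form $G$ from $G_0$ by adding, for each $S\subseteq V(G_0)$ with $|S|\leq D$, a large number $L'$ of new vertices with neighbourhood $S$. Since $\chi(G_0)<\chi(H)$, every subgraph of $G$ that is MB-winnable for $H$ contains a new vertex, and thus has minimum degree at most $D$. It remains to show that Maker wins on $G$.

\medskip

\textbf{Strategy.} Maker first claims a copy of $J$ in $G_0$, whose classes we again call $V_1,\ldots,V_r$. Then she does the following for each $v\in I$ and each $s$-box $A_1\times\ldots\times A_r$. Let $i_1,\ldots,i_d$ be the neighbours of $v$ in $H$. She picks $x\in A_{i_1}$ and a new vertex $w$ with neighbourhood $\{x\}\cup A_{i_2}\cup\ldots\cup A_{i_d}$ whose edges are all free, and gives $w$ the label $v$. She claims $wx$, and then an edge from $w$ to each of $A_{i_2},\ldots,A_{i_d}$. The total number of rounds is bounded independently of $L'$, so a suitable $w$ always exists if $L'$ is large.

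\medskip

\textbf{Finding $H$.} Colour each point $(x_1,\ldots,x_r)\in V_1\times\ldots\times V_r$ by the set of those $v\in I$ for which Maker has joined some vertex labelled $v$ to all $x_i$ with $iv\in E(H)$. By her strategy, in every $s$-box each $v\in I$ belongs to the colour of some point. Hence the monochromatic $s$-box given by Lemma~\ref{lem:box} has colour $I$. The coordinates of any of its points span a copy of $H-I$ in Maker's graph, and the corresponding labelled vertices extend it to a copy of $H$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

\textbf{Biased games.} The strategy stealing step in~\cite{ABC} needs $b=1$, and its biased version is stated there as a conjecture. Our proof has no such step. If $2^k$ is replaced by $b(b+1)^k$ in the proof of Lemma~\ref{lem:avoid}, then Maker wins on the resulting graph with bias $b$. Lemma~\ref{lem:dense} remains true, since a larger bias only helps Breaker. Hence $\cM^b_{MB}(H)$ is infinite for every $b$ and every connected graph $H$ containing a cycle. The pairings that Maker uses for trees do not carry over directly.

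\begin{problem}
For $b\geq 2$, determine the forests $H$ for which $\cM^b_{MB}(H)$ is finite.
\end{problem}

\textbf{Explicit bounds.} Our proof of Lemma~\ref{lem:finite} gives finiteness only, which is all that Theorem~\ref{thm:main} asserts. The longer argument in~\cite{ABC} also gives an explicit bound on the order of the minimal winnable graphs in that case.

\end{document}
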